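# Minimal free resolutions of star and matroid configurations with non-uniform multiplicities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mantero computed the generators and Betti numbers of the symbolic powers of star configurations. We construct the minimal free resolution itself, with an explicit differential, over any field. The construction applies to all symbolic powers of all matroid configurations. It also allows the multiplicity to vary from component to component according to any valuated matroid. We deduce that valuated matroids are characterized by a Cohen–Macaulay property, which extends the theorem of Minh–Trung and Varbaro. For star configurations we obtain one binomial formula for the entire Betti table.

## 1. Introduction

Let $\Bbbk$ be a field, $E=\{1,\dots,n\}$ and $S=\Bbbk[x_1,\dots,x_n]$. For $B\subseteq E$ put $P_B=(x_j:j\in B)$, $e_B=\sum_{j\in B}e_j\in\mathbb N^n$ and $a(B)=\sum_{j\in B}a_j$. For $\nu:2^E\to\mathbb Z\cup\{-\infty\}$, not identically $-\infty$, set
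$$I(\nu)=\bigcap_{B\subseteq E}P_B^{\nu(B)},$$
where a power with exponent $\le0$ means $S$.

If $\nu$ equals $m$ on the bases of a matroid $M$ and $-\infty$ elsewhere, then $I(\nu)=J_M^{(m)}$. Here $J_M$ is the cover ideal of $M$, which is the Stanley–Reisner ideal of the dual matroid. Substituting suitable forms for the variables gives matroid configurations [GHMN]. Star configurations of codimension $c$ on $n$ forms are the case of the uniform matroid $U_{c,n}$.

### Previous results

* **Star configurations.** Mantero [Ma] and Biermann et al. [B+] determined the Betti numbers of all symbolic powers. Mantero's general formula is a sum over partitions of $m$. He gives closed formulas for a little over half of the table and considers one for the whole table out of reach. Galetto [Ga] gave the differentials for $m=1$. Lin and Shen [LS] treated generalized star configurations, whose multiplicities depend affinely on $|B|$.
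* **Matroids.** The ideal $J_M$ was resolved by Novik, Postnikov and Sturmfels [NPS]. Mantero and Nguyen found the generators of $J_M^{(m)}$ [MN1] and, in 2026, resolved $J_M$ by iterated mapping cones [MN2]. They announce a sequel showing that $J_M^{(m)}$ is minimally resolvable by mapping cones and relating its multigraded Betti numbers to generators of higher symbolic powers. I have not seen that sequel, and Theorem C(1) may overlap with it.
* **Cohen–Macaulayness.** Minh–Trung [MT] and Varbaro [V1] proved that the $J_M$ are exactly the squarefree monomial ideals whose symbolic powers are all Cohen–Macaulay; see also [TT]. There are extensions to certain multiplicities that are affine functions of $e_B$ [V2, MN3]. Arbitrary multiplicities are understood for tetrahedral curves, the case $(n,c)=(4,2)$ [Fr, FMN].

### The resolution

Call $f:\mathbb N^n\to\mathbb Z$ **admissible** if, for all $a\in\mathbb N^n$ and $j\ne k$,

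* **(A1)** $f(a+e_j)-f(a)\in\{0,1\}$;
* **(A2)** $f(a+e_j)-f(a)\le f(a+e_k+e_j)-f(a+e_k)$.

Put $I_m=(x^a:f(a)\ge m)$. We show in §2 that
$$r_a(\sigma)=f(a)-f(a-e_\sigma),\qquad\sigma\subseteq\operatorname{supp}a,$$
is the rank function of a matroid $N_a$ on $\operatorname{supp}a$.

Call $a$ **tight** if $N_a$ has no loops. For $m>f(0)$, the minimal generators of $I_m$ are the $x^a$ with $a$ tight and $f(a)=m$. We also show that for every $a$ there is a unique tight $\bar a\le a$ with $f(\bar a)=f(a)$.

Fix $m>f(0)$ and write $\varepsilon(j,\sigma)=(-1)^{\#\{i\in\sigma:\,i<j\}}$. Let $F_0=S$. For $p\ge1$, let $F_p$ be the $S$-module generated by symbols $[a;\sigma]$ of multidegree $a$, where
$$a\text{ is tight},\qquad f(a)=m+p-1,\qquad\sigma\subseteq\operatorname{supp}a,\qquad|\sigma|=p,$$
subject to the relations
$$[a;\sigma]=0\ \text{ if $\sigma$ is dependent in }N_a,\qquad\sum_{j\in\tau}\varepsilon(j,\tau)[a;\tau-j]=0\ \text{ if }\tau\subseteq\operatorname{supp}a,\ |\tau|=p+1.\tag{1}$$
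The relations have constant coefficients, so $F_p$ is free. For a matroid $N$ with rank function $r$, put
$$w_p(N)=\sum_{\sigma:\ r(\sigma)\ge p}(-1)^{|\sigma|-p},\qquad\pi_N(y)=\sum_\sigma(-1)^{|\sigma|}(-y)^{r(\sigma)}.$$

**Theorem A.** *Let $f$ be admissible and $m>f(0)$. The following formulas, for independent $\sigma$, make $F_\bullet$ the minimal free resolution of $S/I_m$:*
$$d[a;\{j\}]=x^a,\qquad d[a;\sigma]=\sum_{j\in\sigma}\varepsilon(j,\sigma)\,x^{\,a-\overline{a-e_j}}\,\big[\,\overline{a-e_j}\,;\sigma-j\big]\quad(|\sigma|\ge2).\tag{2}$$
*For $p\ge1$, the Betti number $\beta_{p,a}(S/I_m)$ equals $w_p(N_a)$ if $x^a$ is a minimal generator of $I_{m+p-1}$, and is $0$ otherwise. In the first case it is nonzero exactly when $p\le\operatorname{rank}N_a$.*

*Conversely, suppose $f$ satisfies* (A1)*, and that for every $m>f(0)$ we have $\beta_{2,a}(S/I_m)\ne0$ only when $f(a)=m+1$. Then $f$ is admissible.*

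### Non-uniform multiplicities

The function $\nu$ is **M$^\natural$-concave** [Mu] if for all $B,B'$ and $j\in B\setminus B'$,
$$\nu(B)+\nu(B')\le\max\Big\{\nu(B-j)+\nu(B'+j),\ \max_{l\in B'\setminus B}\big(\nu(B-j+l)+\nu(B'+j-l)\big)\Big\}.\tag{3}$$
If in addition $\nu$ is finite only on $c$-element sets, it is a **valuated matroid** of rank $c$ [DW]. We take $c\ge1$ and count the zero ring as Cohen–Macaulay.

**Theorem B.**

1. *If $\nu$ is M$^\natural$-concave, then $f_\nu(a)=\min_B(a(B)-\nu(B))$ is admissible and $I_m=I(\nu+m)$. Thus Theorem A resolves $S/I(\nu)$ whenever $I(\nu)\neq S$. This ring is sequentially Cohen–Macaulay.*
2. *For any $\nu$ that is finite only on $c$-element sets, the following are equivalent:*
   * (a) *$\nu$ is a valuated matroid;*
   * (b) *$S/I(\ell\nu+m)$ is Cohen–Macaulay for all integers $\ell\ge1$ and $m$;*
   * (c) *for some $\ell\ge2$, the ring $S/I(\ell\nu+m)$ satisfies Serre's condition $(S_2)$ for all large $m$.*
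3. *Let $\nu$ be a valuated matroid of rank $c$ with $I(\nu)\ne S$, and let $F_\bullet$ be the resolution of $S/I(\nu)$. Let $g_1,\dots,g_n$ be forms of positive degrees in a polynomial ring $R$ over $\Bbbk$. Assume that $(g_i)_{i\in B\cup\{j\}}$ is a regular sequence whenever $\nu(B)>0$ and $j\in E$. Then substituting $g_j$ for $x_j$ in $F_\bullet$ gives the minimal free resolution of*
$$R\Big/\bigcap_B(g_i:i\in B)^{\nu(B)},$$
*and this ring is Cohen–Macaulay.*

This class is large even on a star configuration. Start from constant multiplicity $m$ on all $c$-sets, and lower it arbitrarily on the sets $B$ with $\sum_{j\in B}j$ in one fixed class modulo $n$. No two of these sets differ by a single exchange, so the result is a valuated matroid by the local criterion recalled in §4. A suitable class gives at least $\binom nc/n$ independent parameters, whereas affine multiplicities have at most $n$.

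### Betti numbers for constant multiplicity

Let $H(u,l)$ be the number of monomials of degree $u$ in $l$ variables. Thus $H(u,l)=\binom{u+l-1}{l-1}$ for $u\ge0$ and $l\ge1$, $H(0,0)=1$, and $H(u,l)=0$ otherwise.

**Theorem C.** *Let $M$ be a matroid on $E$ of rank $c\ge1$, with rank function $\rho$.*

1. *For a flat $G$ put $z_G=q^{c-\rho(G)}\prod_{j\notin G}x_j$. Then*
$$\sum_{m,p\ge1}\sum_a\beta_{p,a}(S/J_M^{(m)})\,x^ay^{p-1}q^{m+p-1}=\frac1{1+y}\sum_{G_0\subsetneq\dots\subsetneq G_k=E}\ \prod_{i=0}^{k-1}\pi_{(M|G_{i+1})/G_i}(y)\,\frac{z_{G_i}}{1-z_{G_i}},$$
*where the sum is over chains of flats with $k\ge1$.*
2. *For $1\le p\le c$, the total Betti number $\beta_p(S/J_M^{(m)})$ is a quasi-polynomial in $m$ for all $m\ge1$. Its leading term is $\binom{c-1}{p-1}\frac{\kappa}{c!\,(c-1)!}m^{c-1}$, where $\kappa$ is the number of maximal chains of flats.*
3. *Let $I\subset R$ define a star configuration of codimension $c<n$ on $n$ forms of degree $\delta$. For $p\ge1$, the $p$-th Betti numbers of $R/I^{(m)}$ lie in degrees $\delta(t(n-c)+m+p-1)$ with $t\ge1$. The one in that degree equals*
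$$\sum_{0\le h\le l\le k<c}\ \sum_{i=0}^{c-1-k}(-1)^h\binom nk\binom kl\binom lh\binom{n-k-1}{i}\binom{l}{p-1-i}H\big(m+p-1-t(c-k)-l-h(t-1),\,l\big).$$

The range of summation in part 3 depends only on $c$.

To my knowledge, Theorem A and Theorem B are new, and so is the differential (2) already for symbolic powers of star configurations.

### Sources of the ideas

Local matroids of functions on $\mathbb Z^n$, and their Orlik–Solomon algebras, were used by Gorsky and Némethi for algebraic links [GN]. For $J_M$, the matroids $N_a$ are restrictions of the focal matroids of [MN2]. Lemma 2 is a form of Folkman's theorem [Fo]. Supermodularity of $f_\nu$ is standard in discrete convex analysis [Mu].

The Koszul bicomplex of §3 also underlies the resolutions of arbitrary monomial ideals by Eagon, Miller and Ordog [EMO]. Their differentials are sums over lattice paths built from splittings. Here a quotient of the bicomplex is already minimal, so no splittings are needed. The specialization argument is modeled on [GHMN].

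## 2. Two lemmas

Let $f$ be admissible. It is nondecreasing by (A1). By (A2), an increment of $f$ in direction $j$ does not decrease when other coordinates are raised.

It follows that $r_a(\sigma+j)-r_a(\sigma)$ lies in $\{0,1\}$ and is nonincreasing in $\sigma\not\ni j$. Hence $r_a$ is a matroid rank function. From the definition,
$$r_{a-e_j}(\sigma)=r_a(\sigma+j)-r_a(\{j\})\qquad(j\in\operatorname{supp}a,\ \sigma\subseteq\operatorname{supp}a-j).\tag{4}$$

Write $\wedge$ and $\vee$ for coordinatewise minimum and maximum. Then
$$f(b\wedge b')+f(b\vee b')\ge f(b)+f(b').\tag{5}$$
To see this, take an increasing lattice path from $b\wedge b'$ to $b$ and translate it by $b'-b\wedge b'$. The translate runs from $b'$ to $b\vee b'$. The translation vector is nonnegative and vanishes in every direction used by the path, so no increment decreases.

Finally, a function satisfying (A1) violates (A2) exactly when there are $b$ and $j\ne k$ with
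$$f(b+e_j)=f(b+e_k)=f(b+e_j+e_k)=f(b)+1.\tag{6}$$
Indeed, a violation gives $f(b)+1=f(b+e_j)\le f(b+e_j+e_k)=f(b+e_k)\le f(b)+1$.

**Lemma 1.** *The set $\{b\le a:f(b)=f(a)\}$ has a least element $\bar a$, which is its only tight element. If $T$ is the set of non-loops of $N_a$, then $\bar a_j=a_j$ for $j\in T$, and $N_{\bar a}|T=N_a|T$.*

*Proof.* By (5) and monotonicity the set is closed under $\wedge$. So it has a least element $\bar a$, which is clearly tight. If $b$ is in the set and $b_j>\bar a_j$, then $\bar a\le b-e_j$, so $j$ is a loop of $N_b$. This proves uniqueness. Taking $b=a$ shows that $\bar a_j=a_j$ on $T$.

For $\sigma\subseteq T$ we have $\bar a\wedge(a-e_\sigma)=\bar a-e_\sigma$ and $\bar a\vee(a-e_\sigma)=a$. So (5) gives $f(\bar a-e_\sigma)\ge f(a-e_\sigma)$, and monotonicity gives equality. Thus $r_{\bar a}(\sigma)=r_a(\sigma)$. ∎

For a matroid $N$, let $\Lambda$ be the exterior algebra over $\Bbbk$ on its ground set. It has basis $\theta_\sigma$ and differential $\partial\theta_\sigma=\sum_{j\in\sigma}\varepsilon(j,\sigma)\theta_{\sigma-j}$. Define the quotient complex
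$$C(N,p)=\Lambda\big/\operatorname{span}\{\theta_\sigma:r(\sigma)<p\}.$$

**Lemma 2.**

1. *$C(N,p)$ is exact if $N$ has a loop, or if $N$ is nonempty and $p\le0$.*
2. *For $p\ge0$, the homology of $C(N,p)$ is concentrated in degree $p$ and has dimension $w_p(N)$.*
3. *If $N$ is nonempty and loopless, then $\sum_{p\ge1}w_p(N)y^{p-1}=\pi_N(y)/(1+y)$. For $p\geq 1$, we have $w_p(N)>0$ exactly when $p\le\operatorname{rank}N$.*

*Proof.* (1) Multiplication by $\theta_j$ is a contracting homotopy. Take $j$ to be a loop in the first case and any element in the second.

(2) Induct on the size of $N$. The empty matroid is immediate. By part 1 we may assume that $N$ is loopless and $p\ge1$. For any element $j$, the $\theta_\sigma$ with $j\notin\sigma$ span the subcomplex $C(N\setminus j,p)$. The quotient is $C(N/j,p-1)$, shifted up by one degree. By induction both have homology only in degree $p$, so $C(N,p)$ does too. The Euler characteristic gives the dimension.

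(3) The exact sequence just used gives $w_p(N)\ge w_p(N\setminus j)$. If $1\le p\le\operatorname{rank}N$, delete elements until only an independent $p$-set remains, which gives $w_p(N)\ge1$. For larger $p$ the sum defining $w_p$ is empty. Lastly, $w_0(N)=0$, and $w_p+w_{p+1}$ is the coefficient of $y^p$ in $\pi_N$. ∎

## 3. Proof of Theorem A

**Step 1. A non-minimal resolution.** The elements $x_j\otimes1-1\otimes x_j$ form a regular sequence on $S\otimes_\Bbbk S/I_m$, with quotient $S/I_m$. Their Koszul complex $K=S\otimes\Lambda\otimes S/I_m$ is therefore a $\mathbb Z^n$-graded free resolution of $S/I_m$ over the left factor $S$.

For $\sigma\subseteq\operatorname{supp}a$ put $\langle a;\sigma\rangle=1\otimes\theta_\sigma\otimes x^{a-e_\sigma}$. This element has multidegree $a$, and it vanishes exactly when $f(a-e_\sigma)\ge m$. The nonzero elements of this form are an $S$-basis of $K$. The differential is
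$$D\langle a;\sigma\rangle=\sum_{j\in\sigma}\varepsilon(j,\sigma)\big(x_j\langle a-e_j;\sigma-j\rangle-\langle a;\sigma-j\rangle\big).\tag{7}$$

Call a pair $(a,\sigma)$ with $\sigma\ne\emptyset$ **good** if $\sigma$ is independent in $N_a$ and $f(a)=m+|\sigma|-1$. Call it **bad** otherwise. A good pair has $f(a-e_\sigma)=m-1$, so its symbol is nonzero.

Let $W\subseteq K$ be the submodule generated by the symbols of bad pairs, and put
$$Q=K/(W+DW).$$
This is a complex. We identify it with $F$, and then show that $K\to Q$ is a quasi-isomorphism.

**Step 2. The module $Q_0$.** The module $W_1$ is generated by the $\langle a;\{j\}\rangle$ with $f(a)<m$. So $Q_0$ is generated by the $\langle a;\emptyset\rangle$ with $f(a)<m$, subject to $\langle a;\emptyset\rangle=x_j\langle a-e_j;\emptyset\rangle$. It follows that $\langle a;\emptyset\rangle\mapsto x^a$ defines an isomorphism $Q_0\cong S$.

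**Step 3. A presentation of $Q_p$ for $p\ge1$.** The module $K_p/W_p$ is free on the good pairs of size $p$. We compute $D\langle a;\tau\rangle$ modulo $W_p$ for a bad pair with $|\tau|=p+1$.

*Suppose $\tau$ contains a loop $j$ of $N_a$.* For $k\in\tau-j$, the element $j$ is also a loop of $N_{a-e_k}$, by (4). So both terms of (7) indexed by $k$ lie in $W_p$. Since $f(a-e_j)=f(a)$, equation (4) also shows that $(a,\tau-j)$ is good if and only if $(a-e_j,\tau-j)$ is good. The nontrivial relations obtained are therefore exactly
$$\langle a;\sigma\rangle=x_j\langle a-e_j;\sigma\rangle\qquad\text{for $(a,\sigma)$ good and $j$ a loop of }N_a.\tag{R1}$$

*Suppose $\tau$ contains no loop of $N_a$.* If $(a-e_j,\tau-j)$ were good, then $(a,\tau)$ would be good by (4). So only the terms $\langle a;\tau-j\rangle$ can survive, and this requires $f(a)=m+p-1$. Every pair $(a,\tau)$ with $|\tau|=p+1$ and this value of $f(a)$ is bad. The relations obtained are therefore exactly
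$$\sum_{\substack{j\in\tau\\ \tau-j\text{ independent}}}\varepsilon(j,\tau)\langle a;\tau-j\rangle=0\qquad\text{for }f(a)=m+p-1,\ |\tau|=p+1,\ \tau\text{ without loops}.\tag{R2}$$

**Step 4. The isomorphism $Q\cong F$.** By (R2), the assignment $[a;\sigma]\mapsto\langle a;\sigma\rangle$ defines a map $\psi:F_p\to Q_p$. It is surjective by (R1) and induction on $a(E)$.

For a good pair, define $\varphi\langle a;\sigma\rangle=x^{a-\bar a}[\bar a;\sigma]$. This symbol exists by Lemma 1. The map $\varphi$ respects (R1), because $\overline{a-e_j}=\bar a$ when $j$ is a loop. It respects (R2), because $N_a|\tau=N_{\bar a}|\tau$ by Lemma 1, so (R2) goes to a multiple of a relation in (1).

Thus $\varphi:Q_p\to F_p$ is well defined, and $\varphi\psi=\mathrm{id}$. Hence $\psi$ is an isomorphism.

Now let $a$ be tight and $(a,\sigma)$ good. For $j\in\sigma$ we have $f(a-e_{\sigma-j})=m$, so $\langle a;\sigma-j\rangle=0$ in $K$. If $|\sigma|\ge2$, each pair $(a-e_j,\sigma-j)$ is good. Applying $\varphi$ to (7), or Step 2 when $|\sigma|=1$, gives exactly (2).

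In particular, (2) is well defined and $d^2=0$. Every monomial coefficient in (2) is divisible by a variable, so the complex $F$ is minimal.

**Step 5. Exactness.** We first check that $\Bbbk\otimes_SK\to\Bbbk\otimes_SF$ is a quasi-isomorphism in each multidegree $a$. Put $p=f(a)-m+1$. Then $\langle a;\sigma\rangle\ne0$ exactly when $r_a(\sigma)\ge p$. By (7),
$$(\Bbbk\otimes_SK)_a=C(N_a,p),$$
up to the sign of the differential. There are three cases.

* If $a=0$, both sides are $\Bbbk$ in homological degree $0$, and the map is the identity.
* If $a\ne0$, and either $p\le0$ or $a$ is not tight, then the source is exact by Lemma 2(1) and the target is zero.
* If $a$ is tight and $p\ge1$, the source has homology only in degree $p$, by Lemma 2(2). It vanishes below degree $p$, so this homology is $\Lambda^p$ modulo the dependent monomials and $\partial\Lambda^{p+1}$. By (1), this is exactly $(\Bbbk\otimes_SF)_a$, and the map sends $\theta_\sigma$ to $[a;\sigma]$.

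So the mapping cone $L$ of $K\to F$ is a complex of free $\mathbb N^n$-graded modules with $\Bbbk\otimes_SL$ exact. Filter $L$ by the powers of $\mathfrak m=(x_1,\dots,x_n)$. The successive quotients $(\mathfrak m^i/\mathfrak m^{i+1})\otimes_\Bbbk(\Bbbk\otimes_SL)$ are exact, and the filtration is finite in each multidegree. Hence $L$ is exact, and $F$ is the minimal free resolution of $S/I_m$. The statements on Betti numbers follow from Lemma 2.

**Step 6. The converse.** Suppose (6) holds, and put $m=f(b)+1>f(0)$. Then $x_jx^b$ and $x_kx^b$ lie in $I_m$, but $x^b$ does not. So these two monomials are divisible by distinct minimal generators of $I_m$. This gives a nonzero syzygy of degree $b+e_j+e_k$, and hence a minimal syzygy of some degree $a\le b+e_j+e_k$. Then $\beta_{2,a}(S/I_m)\ne0$ and $f(a)\le m$, contrary to the hypothesis. ∎

**Remark.** Theorem A applies beyond intersections of powers of primes. Suppose that no variable has the same positive exponent in two minimal generators of a proper monomial ideal $I$. Then the number $f(a)$ of minimal generators dividing $x^a$ is admissible, and $I_1=I$. So Theorem A also recovers the Scarf resolution of [BPS].

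## 4. Proof of Theorem B

We use four published facts.

* **(F1)** If $\nu$ is M$^\natural$-concave and $|B|\le|B'|$, then (3) holds with the term $\nu(B-j)+\nu(B'+j)$ omitted. This is the Murota–Shioura equivalence of (3) with M-concavity of the lift to the vectors $(-|B|,e_B)$ [Mu, Theorem 6.2].
* **(F2)** A nonempty family of $c$-sets is the set of bases of a matroid if every edge $[e_B,e_{B'}]$ of its convex hull has $|B\setminus B'|=1$ [GGMS].
* **(F3)** If the sets on which $\nu$ is finite are the bases of a matroid, and (3) holds whenever $|B\setminus B'|=2$, then $\nu$ is a valuated matroid [Mu, Theorem 6.4].
* **(F4)** Let $S/I$ be perfect of grade $c$, and let $R$ be a Noetherian $S$-algebra with $IR\ne R$ and $\operatorname{grade}IR\ge c$. Then a free resolution of $S/I$ of length $c$ remains a resolution after tensoring with $R$, and $R/IR$ is perfect of grade $c$ [BV, Theorem 3.5].

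### Part 1

The equality $I_m=I(\nu+m)$ and condition (A1) are immediate.

Suppose (6) holds for $f=f_\nu$. Put $\gamma(B)=b(B)-\nu(B)-f(b)$, a nonnegative integer or $+\infty$. Since $f(b+e_j)$ and $f(b+e_k)$ both exceed $f(b)$, every set with $\gamma=0$ contains both $j$ and $k$. Choose such a set $B$.

Since $f(b+e_j+e_k)=f(b)+1$, some $B'$ satisfies $\gamma(B')+|B'\cap\{j,k\}|=1$. Necessarily $\gamma(B')=1$ and $j,k\notin B'$.

Apply (3) to $B$, $B'$ and $j$. This gives sets $C\not\ni j$ and $C'\not\ni k$ with $e_C+e_{C'}=e_B+e_{B'}$, and hence with $\gamma(C)+\gamma(C')\le1$. But both summands are at least $1$, a contradiction. So $f_\nu$ is admissible.

If $\nu$ is finite only on sets of size at most $h$, then $f_\nu(a-e_\sigma)\ge f_\nu(a)-h$. So every $N_a$ has rank at most $h$, and Theorem A gives
$$\operatorname{pd}S/I(\nu)\le h.\tag{8}$$

Now let $J_h=\bigcap_{|B|\le h}P_B^{\nu(B)}$, so that $J_{-1}=S$ and $J_n=I(\nu)$. Replacing $\nu$ by $-\infty$ on sets larger than $h$ preserves (3). For $|B|\le|B'|$ this follows from (F1), and for $|B'|<|B|\le h$ all sets in (3) have size at most $h$. By (8), $\operatorname{pd}S/J_h\le h$ for every $h$.

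The module $J_{h-1}/J_h$ is the kernel of $S/J_h\to S/J_{h-1}$, so it has projective dimension at most $h$. It also embeds in $\bigoplus_{|B|=h}S/P_B^{\nu(B)}$. It is therefore zero or Cohen–Macaulay of dimension $n-h$. This proves that $S/I(\nu)$ is sequentially Cohen–Macaulay.

### Part 2

If (a) holds, then $\ell\nu+m$ is a valuated matroid of rank $c$. Its ideal is $S$ or has height $c$, so (8) gives (b). Clearly (b) implies (c).

Assume (c), and put $\mu=\ell\nu$.

**Claim.** *There is no $v\in\mathbb Z^n$ for which $C\mapsto\mu(C)-v(C)$ has exactly two maximizers $B,B'$, with $|B\setminus B'|\ge2$.*

Suppose there is one, with maximum value $u$. For large $t$, put $a=v+te_E\in\mathbb N^n$ and $m=1+tc-u$. Then $a(C)<\mu(C)+m$ holds exactly for $C=B$ and $C=B'$.

Let $S'=\Bbbk[x_j:j\in B\cup B']$ and $I'=\bigcap_{C\subseteq B\cup B'}P_C^{\mu(C)+m}\subset S'$. Inverting the other variables in $S/I(\mu+m)$ gives a Laurent polynomial ring over $S'/I'$. So $S'/I'$ satisfies $(S_2)$. Its dimension is $|B\setminus B'|\ge2$.

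Restrict $a$ to $B\cup B'$, and consider the Čech complex of $S'/I'$ in degree $a$. The summand obtained by inverting the variables in a set $G$ is $\Bbbk$ if $G$ is disjoint from $B$ or from $B'$, and is zero otherwise. We obtain the augmented cochain complex of two disjoint nonempty simplices, on $B'\setminus B$ and $B\setminus B'$, shifted by one. Hence the first local cohomology of $S'/I'$ at its homogeneous maximal ideal is nonzero. This contradicts $(S_2)$ and proves the claim.

*The sets on which $\nu$ is finite are the bases of a matroid.* Otherwise (F2) gives $v_0\in\mathbb Z^n$ whose minimum over these sets is attained exactly at two sets $B,B'$ with $|B\setminus B'|\ge2$. Choose $j\in B\setminus B'$. For large $t$, the vector $v=tv_0+(\mu(B)-\mu(B'))e_j$ contradicts the claim.

*Inequality (3) holds when $|B\setminus B'|=2$.* Relabel so that $B=A\sqcup\{1,2\}$ and $B'=A\sqcup\{3,4\}$, and write $\mu_{ij}=\mu(A\cup\{i,j\})$. If (3) fails for $\nu$, then $\mu_{12}$ and $\mu_{34}$ are finite, and because $\ell\ge2$,
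$$\mu_{12}+\mu_{34}\ge2+\max\{\mu_{13}+\mu_{24},\ \mu_{14}+\mu_{23}\}.$$
We can therefore choose integers $\lambda_{ij}$ with $\lambda_{12}=\mu_{12}$, $\lambda_{34}=\mu_{34}$, and $\lambda_{ij}>\mu_{ij}$ for the other four pairs, such that
$$\lambda_{12}+\lambda_{34}=\lambda_{13}+\lambda_{24}=\lambda_{14}+\lambda_{23}.$$

Put $z=\lambda_{12}+\lambda_{13}-\lambda_{23}$, $v_1=0$, and $v_j=\lambda_{1j}-z$ for $j=2,3,4$. Then $\lambda_{ij}=v_i+v_j+z$ for the pairs $12,13,14,23$. By equality of the three sums, this holds for all six pairs.

Set $v_j=-t$ on $A$ and $v_j=t$ outside $B\cup B'$, with $t$ large. Every maximizer of $\mu-v$ then lies between $A$ and $B\cup B'$. By the choice of $\lambda$, the maximizers are exactly $B$ and $B'$, contradicting the claim.

Now (F3) gives (a).

The bound $\ell\ge2$ in (c) is needed. For $(n,c)=(4,2)$, take $\nu=1$ on one pair and $\nu=0$ on the other five. This is not a valuated matroid, but every $S/I(\nu+m)$ is Cohen–Macaulay by the classification in [Fr].

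### Part 3

Let $I=I(\nu)$ and $J=\bigcap_B(P_BR)^{\nu(B)}$, so that $IR\subseteq J$. The ideal $IR$ has the same radical as $\prod_{\nu(B)>0}P_BR$, so it has height $c$.

By (8) and (F4), the complex $F\otimes_SR$ resolves $R/IR$, and this ring is Cohen–Macaulay. The resolution is minimal because the $g_j$ have positive degree.

Let $\mathfrak p$ be an associated prime of $R/IR$. It has height $c$ and contains $P_BR$ for some $B$ with $\nu(B)>0$. By the regular sequence hypothesis it contains no $g_j$ with $j\notin B$. So $S\to R_{\mathfrak p}$ factors through $S[x_j^{-1}:j\notin B]$, where $I$ becomes $P_B^{\nu(B)}$. Hence
$$IR_{\mathfrak p}=P_B^{\nu(B)}R_{\mathfrak p}\supseteq JR_{\mathfrak p}.$$
Thus $J/IR\subseteq R/IR$ has no associated prime, and $J=IR$. ∎

**Example.** Let $(n,c)=(4,2)$, with $\nu(12)=\nu(34)=1$ and $\nu=2$ on the other pairs. This valuated matroid is not affine.

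The tight vectors with $f_\nu=0$ are $1111$, $2210$, $2201$, $1022$ and $0122$. Those with $f_\nu=1$ and $\operatorname{rank}N_a=2$ are $2211$ and $1122$, each with $w_2=2$. The resolution is
$$0\to S(-6)^4\to S(-4)\oplus S(-5)^4\to S.$$
For instance, $d[2211;\{1,3\}]=x_1x_2[1111;\{3\}]-x_3[2201;\{1\}]$.

## 5. Proof of Theorem C

Let $f(a)$ be the minimum of $a(B)$ over the bases $B$ of $M$. This function is admissible by Theorem B, and $I_m=J_M^{(m)}$.

For $t\ge0$ put $X_t=\{j:a_j\le t\}$. We have $a(B)=\sum_{t\ge0}|B\setminus X_t|$, and some basis meets every $X_t$ in $\rho(X_t)$ elements. Hence
$$f(a)=\sum_{t\ge0}\big(c-\rho(X_t)\big).$$
Passing from $a$ to $a-e_\sigma$ replaces $X_t$ by $X_t\cup(\sigma\cap X_{t+1})$. Therefore
$$N_a=\bigoplus_{t\ge0}(M|X_{t+1})/X_t.\tag{9}$$

Since $X_t=E$ for large $t$, descending induction shows that $a$ is tight exactly when every $X_t$ is a flat. In general, $\bar a$ is obtained by replacing each $X_t$ by its closure.

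This makes (2) concrete. For $j\in X_{t+1}\setminus X_t$, the $j$-th term of the differential replaces $X_t$ by $X'=\operatorname{cl}(X_t+j)$, and its coefficient is $\varepsilon(j,\sigma)\prod_{i\in X'\setminus X_t}x_i$.

**Part 1.** Each nonzero tight vector is uniquely of the form $a=\sum_{i<k}d_ie_{E\setminus G_i}$, where $G_0\subsetneq\dots\subsetneq G_k=E$ are flats and all $d_i\ge1$. For this vector, $x^aq^{f(a)}=\prod_iz_{G_i}^{d_i}$.

Since $\operatorname{rank}N_a\le f(a)$, each $p\ge1$ with $w_p(N_a)\ne0$ corresponds to exactly one $m=f(a)-p+1\ge1$. By Theorem A and Lemma 2, the vector $a$ contributes $x^aq^{f(a)}\pi_{N_a}(y)/(1+y)$ to the left side. The polynomial $\pi$ is multiplicative on direct sums. Applying (9) and summing over the $d_i$ gives the formula.

**Part 2.** Set all $x_j=1$. The coefficient of $y^{p-1}$ is a rational function of $q$ of degree at most $0$, with poles only at roots of unity. So its coefficient of $q^u$ is a quasi-polynomial in $u$ for all $u\ge1$.

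A pole of order $c$ occurs only at $q=1$, and only for maximal chains. Each maximal chain contributes
$$(1+y)^{c-1}\prod_{i=1}^c\frac{q^i}{1-q^i}.$$
The product has leading polar part $\frac1{c!}(1-q)^{-c}$, which gives the stated leading term.

**Part 3.** The ideal $I^{(m)}$ is the intersection of the $m$-th powers of its complete intersection components [GHMN, Theorem 3.6]. By Theorem B(3), it suffices to treat $M=U_{c,n}$ in $S$ and multiply degrees by $\delta$.

Let $a\ne0$ have largest entry $t$. Suppose $k$ of its entries are less than $t$, and $l$ of those are positive. Then $a$ is tight exactly when $k<c$. In that case $a(E)=f(a)+t(n-c)$, and by (9), $N_a$ is the direct sum of $U_{c-k,n-k}$ and $l$ coloops.

For $1\le p\le c-k$, we have $w_p(U_{c-k,n-k})=\dim\Lambda^p/\partial\Lambda^{p+1}=\binom{n-k-1}{p-1}$. Each coloop multiplies $\pi$ by $1+y$. Therefore
$$w_p(N_a)=\sum_{i=0}^{c-1-k}\binom{n-k-1}{i}\binom{l}{p-1-i}.$$

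It remains to count the vectors with given $t,k,l$ and with $f(a)=m+p-1$. There are $\binom nk\binom kl$ choices of positions. The $l$ intermediate entries lie in $\{1,\dots,t-1\}$ and sum to $u=m+p-1-t(c-k)$. By inclusion–exclusion, the number of choices for them is
$$\sum_{h=0}^l(-1)^h\binom lhH\big(u-l-h(t-1),\,l\big).$$
Summing over $k$ and $l$ gives the formula. ∎

As a check, $(n,c,m,t)=(7,4,10,4)$ gives $413,\ 1092,\ 952,\ 273$ for $p=1,\dots,4$. This is the strand in the last example of [Ma] that the closed formulas there do not cover, and the values agree.
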